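# A short proof of the optimality theorem for mean field smart charging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Séguret proved existence, necessary and sufficient optimality conditions, and regularity of minimizers for a mean field switching problem with congestion constraints. We give a short, self-contained proof of the whole theorem. It rests on an exact identity for the duality gap, valid directly for measure-valued multipliers. The argument also shows that the minimizer is unique and that the cost grows quadratically around it.

## 1. Introduction

**Known results.** The theorem is due to Séguret [8, Theorems 2.1 and 6.1], and I know of no other proof. That proof uses more than twenty intermediate statements, in four stages:

1. It convexifies the problem with flux variables, following Benamou and Brenier [1], and finds a minimizer by compactness and lower semicontinuity.
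2. It solves the Hamilton–Jacobi equation classically for continuous multipliers, then extends the solution map to measures using an auxiliary metric.
3. It applies the Fenchel–Rockafellar theorem and relaxes the dual problem.
4. It derives the optimality conditions by smoothing the multiplier and passing to the limit.

Related problems have been treated by other methods. Daudin [3] uses penalization for diffusions with constraints on the law. Pfeiffer, Tan and Zhou [7] use Lagrangian duality for finitely many expectation constraints. For switching dynamics with a smooth coupling cost in place of the hard constraint, a differentiable dual function on $L^2(0,T)$ is used in [9] and [6]. The latter takes the optimal feedback from [8].

**What is new.** We replace the four stages by the identity

$$\text{cost}+\text{dual cost}=\text{defect in Young's inequality}+\text{slack in the constraint},$$

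proved for all weak solutions and all measure multipliers by Fubini's theorem. The optimality conditions are its equality case. The same identity shows that the dual cost has a minimizer, and that the corresponding feedback satisfies the constraint. This constructs a minimizer that is regular from the start.

The proof needs no flux variables, no compactness of trajectories, no duality or minimax theorem, no classical Hamilton–Jacobi solutions and no approximation of multipliers. It uses no result of [8]. Uniqueness and quadratic growth come at no extra cost; uniqueness of the minimizer was not expected in [8, Remark 6.4].

**Borrowed ideas.** Verification identities and Duhamel's formula are classical. The characteristic form (8), and its solution by truncation and a weighted contraction, follow [8, §4]. Here the contraction is run directly with measure data. The series in Lemma 2 is Jensen's uniformization [5]. Step 3 of the final proof is an elementary version of Danskin's envelope argument [2].

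## 2. Statement

### Data and notation

Let $I$ be finite, $T>0$, and $X=[0,1]\times I$, with distance $|s-s'|+\mathbf 1_{i\ne i'}$. Functions and measures on $X$ have components indexed by $I$. We write $\langle h,\nu\rangle=\sum_i\int h_i\,d\nu_i$. The norm $\|\cdot\|$ of a measure is its total variation.

The following assumptions are implied by those of [8].

- Each $b_i\in C^1(\mathbb R)$ vanishes outside $(0,1)$.
- The functions $c:[0,T]\times X\to\mathbb R$ and $g:X\to\mathbb R$ are Lipschitz.
- $m^0$ is a probability measure on $X$. Each $D_i$ is continuous on $[0,T]$, and $D_i(t)\ge m_i^0([0,1])+\varepsilon$ for some $\varepsilon>0$.
- The function $l:[0,\infty)\to[0,\infty)$ is continuous, $l(0)=0$, and $l(a)-\sigma a^2/2$ is convex for some $\sigma>0$.

For Borel rates $\alpha_{ij}(t,s)\ge0$, $i\neq j$, define

$$(\mathcal T\phi)_i=\partial_t\phi_i+b_i\partial_s\phi_i,\qquad (Q^\alpha_th)_i=\sum_{j\ne i}\alpha_{ij}(t,\cdot)\,(h_j-h_i).$$

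For a curve $m(t)$ of probability measures on $X$ and a family $Z=(Z_{ij})_{i\ne j}$, put

$$\mathcal I_m[Z]=\sum_{i\ne j}\int_0^T\!\!\int_0^1Z_{ij}(t,s)\,m_i(t,ds)\,dt .$$

The phrase "$m$-a.e." refers to the measures $m_i(t,ds)\,dt$ in this sum.

### The control problem

A *trajectory* is a pair $(m,\alpha)$ such that $m:[0,T]\to\mathcal P(X)$ is continuous for the Wasserstein distance $W_1$, $\mathcal I_m[\alpha^2]<\infty$, and

$$\langle\phi(t),m(t)\rangle=\langle\phi(0),m^0\rangle+\int_0^t\langle\mathcal T\phi(r)+Q_r^\alpha\phi(r),m(r)\rangle\,dr\tag{1}$$

for all $t\in[0,T]$ and $\phi\in C^1([0,T]\times X)$.

The masses $\rho^m_i(t)=m_i(t,[0,1])$ are continuous in $t$. The trajectory is *admissible* if $\rho^m\le D$. Problem (P) is to minimize

$$J(m,\alpha)=\int_0^T\langle c(t),m(t)\rangle\,dt+\mathcal I_m[l(\alpha)]+\langle g,m(T)\rangle\in(-\infty,\infty]$$

over admissible trajectories.

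### The optimality system

Let $H(p)=\max_{a\ge0}\,(ap-l(a))$. Then $H\ge0$, and $H=0$ on $(-\infty,0]$. As the conjugate of a strongly convex function, $H$ has a Lipschitz derivative [4, Theorem E.4.2.1], and $H'(p)$ is the maximizing $a$. Strong convexity of $a\mapsto l(a)-ap$ gives

$$l(a)+H(p)-ap\ \ge\ \tfrac\sigma2\,|a-H'(p)|^2\qquad(a\ge0),\tag{2}$$

and both sides vanish at $a=H'(p)$. For $v\in\mathbb R^I$, put $\mathcal H(v)_i=\sum_{j\ne i}H(v_i-v_j)$.

Let $\mathcal M_+$ be the cone of finite nonnegative measures on $[0,T]\times I$. For $\lambda\in\mathcal M_+$, set $\Lambda_i(t)=\lambda_i([t,T])$. We regard $\Lambda(t)$ as a function on $X$ that does not depend on $s$.

We call $(\varphi,\lambda)$ a *dual pair* if $\lambda\in\mathcal M_+$ and $\varphi$ is a weak solution of

$$-\mathcal T\varphi+\mathcal H(\varphi)=c+\lambda,\qquad \varphi(T)=g+\lambda(\{T\}).$$

This means that $\varphi-\Lambda$ is Lipschitz, so that $\varphi\in\mathrm{Lip}+BV$, and that for all $i$ and all $\zeta\in C^1([0,T]\times[0,1])$,

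$$\begin{aligned}\int_0^1\big(\varphi_i(0)\zeta(0)-g_i\zeta(T)\big)ds&+\iint\varphi_i\big(\partial_t\zeta+\partial_s(b_i\zeta)\big)\,ds\,dt\\&+\iint\big(\mathcal H(\varphi)_i-c_i\big)\zeta\,ds\,dt=\iint\zeta\,ds\,\lambda_i(dt).\end{aligned}\tag{3}$$

The *dual cost* and the *feedback* of the pair are

$$A(\varphi,\lambda)=\int D\,d\lambda-\langle\varphi(0),m^0\rangle,\qquad \alpha^\varphi_{ij}=H'(\varphi_i-\varphi_j).$$

The feedback is bounded, and it is Lipschitz in $s$ uniformly in $t$.

A triple $(\varphi,\lambda,m)$ *solves the optimality system* if $(\varphi,\lambda)$ is a dual pair, $(m,\alpha^\varphi)$ is an admissible trajectory, and $\int(D-\rho^m)\,d\lambda=0$.

> **Theorem.** Problem (P) has a minimizer, and the optimality system has a solution. Moreover:
>
> 1. If $(m,\alpha)$ is a minimizer and $(\varphi,\lambda)$ is a dual pair with $A(\varphi,\lambda)=-J(m,\alpha)$, then $(\varphi,\lambda,m)$ solves the optimality system and $\alpha=\alpha^\varphi$ $m$-a.e.
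> 2. If $(\varphi,\lambda,m)$ solves the optimality system, then $(m,\alpha^\varphi)$ is a minimizer and $A(\varphi,\lambda)=-J(m,\alpha^\varphi)$.
> 3. If $(m,\alpha)$ is a minimizer, then $m$ is Lipschitz for $W_1$. After a change on an $m$-null set, $\alpha_{ij}$ and $\partial_s\alpha_{ij}$ belong to $L^\infty$.
> 4. The minimizer $(\bar m,\bar\alpha)$ is unique up to such changes. There is $\kappa>0$ such that every admissible trajectory satisfies
> $$J(m,\alpha)-J(\bar m,\bar\alpha)\ge\kappa\,d(m,\bar m)^2,\qquad d(m,\bar m):=\sup_t\|m(t)-\bar m(t)\|.$$

Existence and parts 1–3 are Séguret's theorem, and part 4 is an addition. Section 6 matches our conventions with those of [8].

## 3. The continuity equation

Let $S^i_t$ be the flow of $b_i$. It is jointly $C^1$, and each $S^i_t$ is a diffeomorphism of $[0,1]$. The operators

$$(P_th)_i=h_i\circ S^i_t\qquad(t\in\mathbb R)$$

form a group and preserve the supremum norm.

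**Lemma 1.** *Let $(m,\alpha)$ be a trajectory and $t\in[0,T]$. For bounded Borel $h$ on $X$,*

$$\langle h,m(t)\rangle=\langle P_th,m^0\rangle+\int_0^t\langle Q^\alpha_rP_{t-r}h,m(r)\rangle\,dr.\tag{4}$$

*If also $f$ is bounded and Borel on $[0,T]\times X$, and*

$$u(r)=P_{t-r}h+\int_r^tP_{\tau-r}f(\tau)\,d\tau\qquad(0\le r\le t),\tag{5}$$

*then*

$$\langle h,m(t)\rangle+\int_0^t\langle f(r),m(r)\rangle\,dr=\langle u(0),m^0\rangle+\int_0^t\langle Q_r^\alpha u(r),m(r)\rangle\,dr.\tag{6}$$

*Proof.* For $h\in C^1$, take $\phi(r)=P_{t-r}h$ in (1). This function is constant along the flow, so $\mathcal T\phi=0$, and we get (4).

Since $\mathcal I_m[\alpha]<\infty$, each side of (4) is the integral of $h$ against a finite signed measure on $X$. Two such measures that agree on $C^1$ functions are equal. Hence (4) holds for bounded Borel $h$.

Now write (4) at time $\tau$ for the function $f(\tau)$, integrate over $\tau\in[0,t]$, and add (4). Fubini's theorem gives (6). ∎

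**Lemma 2.** *Let $\bar\alpha\geq 0$ be Borel, with $\sum_{j\ne i}\bar\alpha_{ij}\le K$ for all $i$. Then there is a trajectory $(\bar m,\bar\alpha)$ with $\bar m$ Lipschitz for $W_1$. Every trajectory $(m,\alpha)$ satisfies*

$$d(m,\bar m)^2\le4|I|\,T e^{4KT}\;\mathcal I_m\big[|\alpha-\bar\alpha|^2\big].\tag{7}$$

*Proof. Existence.* The operator $B_r=Q^{\bar\alpha}_r+K$ is a nonnegative kernel with $B_r1=K$. Define nonnegative measures by

$$\langle h,\nu^0(t)\rangle=\langle P_th,m^0\rangle,\qquad\langle h,\nu^{n+1}(t)\rangle=\int_0^t\langle B_rP_{t-r}h,\nu^n(r)\rangle\,dr.$$

The mass of $\nu^n(t)$ is $(Kt)^n/n!$. Put $\nu=\sum_n\nu^n$. Then $\bar m(t)=e^{-Kt}\nu(t)$ is a probability measure.

By construction, (4) holds with $(\nu,B)$ in place of $(m,Q^\alpha)$. So does (6), which followed from (4) by Fubini alone. Given $\phi\in C^1$, the function $u(r)=e^{-Kr}\phi(r)$ has the form (5) with $h=u(t)$ and $f=-\mathcal Tu$. Since

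$$(\mathcal T+B_r)u=e^{-Kr}(\mathcal T+Q_r^{\bar\alpha})\phi,$$

formula (6) for $(\nu,B)$ is exactly (1) for $(\bar m,\bar\alpha)$.

If $\phi$ is independent of time, $C^1$ and $1$-Lipschitz, then (1) gives

$$|\langle\phi,\bar m(t)-\bar m(t')\rangle|\le(\|b\|_\infty+K)\,|t-t'|.$$

Such functions are uniformly dense among the $1$-Lipschitz ones, so $\bar m$ is Lipschitz for $W_1$.

*Stability.* Subtract the formulas (4) for $m$ and $\bar m$. With $v=P_{t-r}h$, the resulting integrand is

$$\langle(Q_r^\alpha-Q_r^{\bar\alpha})v,m(r)\rangle+\langle Q_r^{\bar\alpha}v,m(r)-\bar m(r)\rangle.$$

Taking the supremum over $|h|\le1$ gives

$$\|m(t)-\bar m(t)\|\le2\,\mathcal I_m\big[|\alpha-\bar\alpha|\big]+2K\int_0^t\|m(r)-\bar m(r)\|\,dr.$$

The last integrand is bounded and lower semicontinuous, hence integrable. Gronwall's lemma and Cauchy–Schwarz, with $\mathcal I_m[1]\le|I|T$, give (7). ∎

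## 4. The Hamilton–Jacobi equation

**Lemma 3.** *Let $\lambda\in\mathcal M_+$, and suppose that $\psi=\varphi-\Lambda$ is Lipschitz. Put $F=c-\mathcal H(\varphi)$. Then $(\varphi,\lambda)$ is a dual pair if and only if, everywhere on $[0,T]\times X$,*

$$\psi(t)=P_{T-t}g+\int_t^TP_{r-t}F(r)\,dr.\tag{8}$$

*Proof.* Substitute $\varphi=\psi+\Lambda$ in the first line of (3). By Fubini and $b_i(0)=b_i(1)=0$, the terms containing $\Lambda$ add up to the right side of (3). Integrating by parts in the terms containing $\psi$ turns (3) into

$$\int_0^1(\psi_i(T)-g_i)\,\zeta(T)\,ds=\iint(\mathcal T\psi+F)_i\,\zeta\,ds\,dt.$$

Thus (3) says that $\psi(T)=g$ and $\mathcal T\psi=-F$ Lebesgue-a.e.

The map $(t,s)\mapsto(t,S^i_t(s))$ is a $C^1$ diffeomorphism of the rectangle. So $w(t)=P_t\psi(t)$ is Lipschitz, and $\partial_tw=P_t\mathcal T\psi$ a.e. The two conditions above are therefore equivalent to

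$$w(t)=P_Tg+\int_t^TP_rF(r)\,dr\quad\text{for all }t,\ \text{at a.e. }s.$$

Both sides are continuous in $s$, so "a.e. $s$" can be replaced by "every $s$". Applying $P_{-t}$ gives (8). ∎

**Lemma 4.** *For every $\lambda\in\mathcal M_+$ there is a dual pair $(\varphi,\lambda)$.*

*Proof.* Adding a constant $a$ to both $c$ and $g$ only adds $a(1+T-t)$ to a solution of (8). We may therefore assume $c,g\ge0$.

Put $M=\|g\|_\infty+T\|c\|_\infty+\|\lambda\|$. Let $\pi$ be the coordinatewise projection of $\mathbb R^I$ onto $[0,M]^I$, and let $N=\mathcal H\circ\pi$. Then $N$ is nonnegative, bounded, and $k$-Lipschitz in the maximum norm for some $k>0$. Also, $N(v)_i=0$ whenever $v_i\le0$, because $H$ vanishes on $(-\infty,0]$.

*A fixed point.* Define

$$\Gamma u(t)=P_{T-t}g+\Lambda(t)+\int_t^TP_{r-t}\big[c(r)-N(u(r))\big]\,dr.$$

Write $\operatorname{Lip}h=\max_i\operatorname{Lip}h_i$. For $0\le t\le T$ we have $\operatorname{Lip}P_th\le\beta\operatorname{Lip}h$, where $\beta=e^{T\|b'\|_\infty}$. Put

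$$\gamma=2\beta k,\qquad C=\beta\big(\operatorname{Lip}g+T\sup_t\operatorname{Lip}c(t)\big).$$

Let $\Sigma$ be the set of bounded Borel $u$ with $\operatorname{Lip}u(t)\le2Ce^{\gamma(T-t)}$ for all $t$. It is complete for the norm $\sup_te^{-\gamma(T-t)}\|u(t)\|_\infty$, in which $\Gamma$ has Lipschitz constant at most $k/\gamma\le\frac12$. For $u\in\Sigma$,

$$\operatorname{Lip}\Gamma u(t)\le C+\frac{\beta k}{\gamma}\,2Ce^{\gamma(T-t)}\le2Ce^{\gamma(T-t)}.$$

Hence $\Gamma$ has a fixed point $\varphi\in\Sigma$.

The function $\varphi-\Lambda$ is Lipschitz in $s$, uniformly in $t$. It is Lipschitz in $t$ by the formula for $\Gamma$, because $\|P_th-P_{t'}h\|_\infty\le\|b\|_\infty|t-t'|\operatorname{Lip}h$.

*The truncation is inactive.* Since $N\ge0$, we have $\varphi\le M$. For the lower bound, fix $(s,i)$ and let $y(t)$ and $n(t)$ be the values of $\varphi_i$ and $N(\varphi)_i$ at $(t,S^i_t(s))$. Then $y(T)\ge0$. Since $c\ge0$ and $\Lambda_i$ is nonincreasing,

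$$y(t)\ge y(t')-\int_t^{t'}n(r)\,dr\qquad(t\le t').$$

Given $t$, let $E=\{t'\in[t,T]:y(t')\ge0\}$ and $t_1=\inf E$. On $[t,t_1)$ we have $y<0$, hence $n=0$. So $y(t)\ge-\int_{t_1}^{t'}n(r)\,dr$ for every $t'\in E$. Letting $t'\to t_1$ in $E$ gives $y(t)\ge0$.

Thus $0\le\varphi\le M$ and $N(\varphi)=\mathcal H(\varphi)$. Equation (8) holds, and Lemma 3 applies. ∎

## 5. Proof of the theorem

**Proposition 5 (gap identity).** *For every dual pair $(\varphi,\lambda)$ and every trajectory $(m,\alpha)$, admissible or not,*

$$J(m,\alpha)+A(\varphi,\lambda)=R_\varphi(m,\alpha)+\int(D-\rho^m)\,d\lambda.\tag{9}$$

*Here $R_\varphi(m,\alpha)=\mathcal I_m[\,l(\alpha)+H(p)-\alpha p\,]$ with $p_{ij}=\varphi_i-\varphi_j$. Moreover,*

$$R_\varphi(m,\alpha)\ge\tfrac\sigma2\,\mathcal I_m\big[|\alpha-\alpha^\varphi|^2\big],\qquad R_\varphi(m,\alpha^\varphi)=0.\tag{10}$$

*Proof.* By (8), the function $\psi=\varphi-\Lambda$ has the form (5) with $t=T$. So (6) gives

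$$\langle g,m(T)\rangle+\int_0^T\langle c-\mathcal H(\varphi),m\rangle\,dr=\langle\psi(0),m^0\rangle+\int_0^T\langle Q^\alpha\psi,m\rangle\,dr.$$

Next take the indicator of $[0,1]\times\{i\}$ as test function in (1). Integrate against $\lambda_i(dt)$ and sum over $i$. By Fubini,

$$\int\rho^m\,d\lambda=\langle\Lambda(0),m^0\rangle+\int_0^T\langle Q^\alpha\Lambda,m\rangle\,dr.$$

Add these two equalities, and use $\int_0^T\langle\mathcal H(\varphi)+Q^\alpha\varphi,m\rangle\,dr=\mathcal I_m[H(p)-\alpha p]$. The result is

$$\langle g,m(T)\rangle+\int_0^T\langle c,m\rangle\,dr-\langle\varphi(0),m^0\rangle=\mathcal I_m[H(p)-\alpha p]-\int\rho^m\,d\lambda,$$

in which every term is finite. Adding $\mathcal I_m[l(\alpha)]+\int D\,d\lambda$ to both sides gives (9). Finally, (10) follows from (2). ∎

**Step 1: parts 1 and 2.** For an admissible trajectory, both terms on the right of (9) are nonnegative. Hence $J(m,\alpha)\ge-A(\varphi,\lambda)$. By (10), equality holds if and only if

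$$\alpha=\alpha^\varphi\quad m\text{-a.e.}\qquad\text{and}\qquad\int(D-\rho^m)\,d\lambda=0.$$

Changing $\alpha$ on an $m$-null set does not affect (1), so the "only if" direction proves part 1. The "if" direction shows that a solution of the optimality system attains the lower bound $-A(\varphi,\lambda)$. This proves part 2.

**Step 2: choice of the multiplier.** For each $\lambda\in\mathcal M_+$, choose a dual pair $(\varphi^\lambda,\lambda)$ by Lemma 4. Let $\alpha^\lambda$ be its feedback, and let $(m^\lambda,\alpha^\lambda)$ be the trajectory given by Lemma 2. Write

$$G(\lambda)=A(\varphi^\lambda,\lambda),\qquad R_\lambda=R_{\varphi^\lambda},\qquad\rho^\lambda=\rho^{m^\lambda}.$$

By (9) and (10),

$$G(\lambda)=\max_{(m,\alpha)}\Big\{\int(D-\rho^m)\,d\lambda-J(m,\alpha)\Big\}.$$

The maximum is over all trajectories of finite cost, and it is attained at $(m^\lambda,\alpha^\lambda)$.

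Thus $G$ is a supremum of weak\* continuous functions, so it is weak\* lower semicontinuous. The trajectory with $\alpha=0$ has constant masses $\rho_i^m$, which gives

$$G(\lambda)\ge\varepsilon\|\lambda\|-T\|c\|_\infty-\|g\|_\infty.$$

By the Banach–Alaoglu theorem, $G$ attains its minimum on $\mathcal M_+$. From now on, $\lambda$ is a minimizer.

**Step 3: existence.** By (10) and (7), there is $\kappa>0$ such that every trajectory satisfies

$$R_\lambda(m,\alpha)\ \ge\ \tfrac\sigma2\,\mathcal I_m\big[|\alpha-\alpha^\lambda|^2\big]\ \ge\ \kappa\,d(m,m^\lambda)^2.\tag{11}$$

Let $\mu\in\mathcal M_+$ and put $\eta=d(m^\mu,m^\lambda)$, so that $|\rho^\mu-\rho^\lambda|\le\eta$. Write (9) for the trajectory $(m^\mu,\alpha^\mu)$ twice, with the pairs $(\varphi^\mu,\mu)$ and $(\varphi^\lambda,\lambda)$, and subtract:

$$\begin{aligned}0\le G(\mu)-G(\lambda)&=\int(D-\rho^\mu)\,d(\mu-\lambda)-R_\lambda(m^\mu,\alpha^\mu)\\&\le\int(D-\rho^\lambda)\,d(\mu-\lambda)+\eta\,\|\mu-\lambda\|-\kappa\eta^2\\&\le\int(D-\rho^\lambda)\,d(\mu-\lambda)+\frac{\|\mu-\lambda\|^2}{4\kappa}.\end{aligned}$$

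We make two choices of $\mu$. In each case we divide by $\theta$ and let $\theta\downarrow0$.

- The choice $\mu=\lambda+\theta\,\delta_{(t,i)}$ gives $\rho^\lambda_i(t)\le D_i(t)$ for every $(t,i)$.
- The choice $\mu=(1-\theta)\lambda$ gives $\int(D-\rho^\lambda)\,d\lambda\le0$. The integrand is nonnegative, so the integral vanishes.

Therefore $(\varphi^\lambda,\lambda,m^\lambda)$ solves the optimality system. By part 2, $(m^\lambda,\alpha^\lambda)$ is a minimizer of (P), with cost $-G(\lambda)$.

**Step 4: parts 3 and 4.** For every admissible $(m,\alpha)$, identity (9) now gives

$$J(m,\alpha)-J(m^\lambda,\alpha^\lambda)\ge R_\lambda(m,\alpha).$$

With (11), this proves the growth estimate in part 4. It also shows that every minimizer has $m=m^\lambda$ and $\alpha=\alpha^\lambda$ $m$-a.e.

The curve $m^\lambda$ is Lipschitz by Lemma 2. The feedback $\alpha^\lambda$ is bounded and Lipschitz in $s$, uniformly in $t$. This proves part 3. ∎

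## 6. Comparison with the conventions of [8]

**Trajectories.** Definition 3.1 of [8] states (1) for $t=T$, smooth test functions, and measures on $\mathbb R\times I$. This is equivalent to our definition. A cutoff in time gives every $t$. Test functions independent of $i$ and supported outside $[0,1]$ show that no mass leaves $X$. Density then gives all $C^1$ test functions.

**The hypothesis in part 1.** The requirement that $\varphi$ solve the Hamilton–Jacobi equation is explicit in [8, Theorem 6.1(1)]. It is left implicit in its restatement as Theorem 2.1(1). It cannot be dropped, since replacing $\varphi$ by $\varphi+t$ preserves $A$ and destroys the equation.

**Null sets.** Neither (1) nor $J$ depends on the values of $\alpha$ on an $m$-null set. So "on $\{m_i>0\}$" in [8] means $m$-a.e., and the regularity in part 3 necessarily concerns a representative of $\alpha$.

**The weak Hamilton–Jacobi equation.** Formula (3) is Definition 4.1 of [8], read for each $i$. The sign inside $H$ is the one used in that definition and in the optimality system [8, (1.5)].

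In [8], the initial value in (3) and in $A$ is the trace $\varphi(0^+)=\varphi(0)-\lambda(\{0\})$. With that reading, the first computation in Lemma 3 acquires the extra term $-\lambda_i(\{0\})\int_0^1\zeta(0,s)\,ds$. The weak solutions are then exactly our dual pairs with $\lambda(\{0\})=0$, and for these the two readings of $A$ agree. Every solution of our optimality system has $\lambda(\{0\})=0$, because $\rho^m(0)<D(0)$, $\rho^m\le D$ and $\int(D-\rho^m)\,d\lambda=0$. So the theorem holds under either reading.
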